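\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{blank}[equation]{}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
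\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\faq}{\fa_\fq}
\newcommand{\ftq}{\ft_\fq}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title[The support theorem for well-tempered spaces]{A short proof of the support theorem for well-tempered symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a reductive symmetric space $X=G/H$. When $X$ is well-tempered, Afgoustidis, Hochs, Nishikawa and Song have described the irreducible representations weakly contained in $L^2(X)$ by means of characters of Cartan subgroups of~$G$. Their proof rests on the Plancherel formula for~$X$ and on the classical description of the discrete series for connected groups.

We prove the same theorem without the Plancherel formula. Its place is taken by an elementary bound for the essential norm of a convolution operator on~$X$, valid for every reductive symmetric space. We also shorten the passage from connected to disconnected groups.
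\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The regular representation of a reductive symmetric space}

Let $\lambda_X$ denote the representation of $G$ on $L^2(X)$, where $X=G/H$ is a reductive symmetric space. Its support $\supp(\lambda_X)\subset\widehat G$ consists of the irreducible unitary representations that it weakly contains.

The irreducible subrepresentations of $\lambda_X$ form the discrete series of~$X$. They were constructed and classified in the 1980s by Flensted-Jensen~\cite{FJ80} and Oshima--Matsuki~\cite{OM84}; see also Schlichtkrull~\cite{S84} and Vogan~\cite{V88}. The full decomposition of $\lambda_X$ came much later, with the Plancherel theorem of Delorme~\cite{Del98} and van den Ban--Schlichtkrull~\cite{BS05}. It requires the meromorphic continuation of Eisenstein integrals, uniform estimates for them, and the Maass--Selberg relations.

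Afgoustidis, Hochs, Nishikawa and Song~\cite{AHNS} recently combined these two theories to determine $\supp(\lambda_X)$ when $X$ is \emph{well-tempered}, meaning that a Cartan subspace for $X$ has abelian centralizer in~$\fg$.

\subsection{Aims of this paper}

Our purpose is to give a simpler proof of their main result, \cite[Theorems 1.4.2 and 5.3.3]{AHNS}, under the same hypotheses. The terms in the statement are defined in \S\,\ref{sec:data}.

\begin{theorem}[Theorem~\ref{thm:main}]
Suppose that $G$ is in Vogan's class and that $X=G/H$ is well-tempered. Then $\supp(\lambda_X)$ is the set of irreducible constituents of the standard representations $X_G(TA,\Gamma,\lambda,\nu)$, where $(TA,\Gamma,\lambda,\nu)$ runs over the character data for~$X$.
\end{theorem}

From harmonic analysis on noncompact symmetric spaces we take one result: the classical description of the discrete series for connected $G$ and~$H$ (Theorem~\ref{thm:FJOM}), which is also an input to~\cite{AHNS}. We do not use the Plancherel theorem, nor the uniform admissibility theorem through which \cite{AHNS} removes a closure from the description of the support. Nor do we need $H$-fixed distribution vectors, lowest $K$-types of disconnected groups, or the disconnected Cartan--Helgason theorem of \cite[Appendix]{AHNS}.

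We also recover the description of the connected components of the Hausdorff support, \cite[Theorem 1.4.3]{AHNS}. The lowest $K$-type criterion and multiplicity formula in \cite[Theorem 1.4.1]{AHNS} are bypassed, and we do not reprove them.

\subsection{Reduction to the discrete series}

Each $Y\in\fp\cap\fq$ determines a parabolic subgroup $P_Y=M_YA_YN_Y$ and a symmetric space $X_Y=M_Y/(M_Y\cap H)$; see \S\,\ref{sec:setup}. The main novelty of this paper is a direct proof of the following statement, which is deduced from the Plancherel theorem in \cite[Theorem 2.5.2]{AHNS}.

\begin{theorem}[Theorem~\ref{thm:general}]
For every reductive symmetric space~$X$, the set $\supp(\lambda_X)$ consists of the irreducible constituents of the representations $\Ind_{P_Y}^G(\xi\otimes e^\nu\otimes1)$, where $Y\in\fp\cap\fq$, $\xi$ is in the discrete series of~$X_Y$, and $\nu\in i\fa_{Y,\fq}^*$.
\end{theorem}

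Here is the idea, for $G$ with compact center. As a point of $X$ goes to infinity, its stabilizer degenerates to a conjugate of a group $H_Y=Z_H(Y)N_Y$ with $Y\ne0$. On a distant piece of $X$ of bounded size, convolution by $f\in C_c(G)$ therefore resembles convolution on some $G/H_Y$. The pieces can be indexed by Euclidean cubes as wide as the support of~$f$, and the number of neighbors of a cube does not depend on its width. This gives
\[
\|\lambda_X(f)\|_{\ess}\le C\max_{Y\ne0}\|\lambda_{G/H_Y}(f)\|
\]
with $C$ independent of~$f$. It follows that a point of $\supp(\lambda_X)$ which no $G/H_Y$ detects is in the discrete series. An induction on $\dim G$ finishes the proof.

The closest earlier work is that of Bradd, Higson and Yuncken~\cite{BHY}. They prove the corresponding principle for the tempered dual of~$G$ by means of a groupoid over the Satake compactification of $G/K$. The plan of showing that a certain ideal acts by compact operators is theirs. We carry it out for any $G/H$, with no compactification or groupoid. The role of the large-scale geometry of $X$ and of the spaces $G/H_Y$ goes back to Bernstein; see \cite{Ber88}, and \cite{DKKS} for much finer results obtained through constant terms. Our estimate borrows from the method of limit operators~\cite{RRS} and from operator norm localization~\cite{CTWY}.

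\subsection{Disconnected groups}

The groups $M_Y$ can be disconnected even when $G$ is connected, so the discrete series must be understood for disconnected groups. We pass through the subgroup generated by the identity component and its centralizer in~$K$. On this subgroup the only extra datum is a central character, and one evaluation at the base point decides which characters occur. Frobenius reciprocity does the rest.

\subsection*{Organization of the paper}

Section~\ref{sec:support} proves the reduction to the discrete series. Section~\ref{sec:ds} determines the discrete series of a well-tempered space. Section~\ref{sec:main} combines the two.

\section{The support of the regular representation}\label{sec:support}

Well-temperedness and linearity play no part in this section.

\subsection{Setup and notation}\label{sec:setup}

\begin{blank}
The group $G$ is in Harish-Chandra's class, $\sigma$ is an involution of~$G$, and $H$ is open in~$G^\sigma$. Fix a Cartan involution $\theta$ commuting with~$\sigma$, put $K=G^\theta$, and let $\fg=\fh\oplus\fq=\fk\oplus\fp$ be the eigenspace decompositions for $\sigma$ and~$\theta$. A subscript $\fh$ or $\fq$ denotes intersection with that subspace, and a superscript $\circ$ denotes an identity component. Linear forms on a summand of such a decomposition are extended by zero.

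Let $\fs$ be any maximal abelian subspace of $\fp\cap\fq$. Then \cite[\S3]{Ban05}
\[
G=K\exp(\fs)H,\qquad H=(K\cap H)H^\circ.
\]
Since $\Ad(G)$ fixes the center of~$\fg$, for $g\in G$ and $Y\in\fg$ we have
\begin{equation}\label{eq:centralize}
\Ad(g)Y=Y\iff \Ad(g)\text{ commutes with }\ad Y.
\end{equation}

Induction is always unitary, and $\lambda_{G/S}=\Ind_S^G1$ for a closed subgroup~$S$. An irreducible constituent of a unitary representation means an irreducible subrepresentation. We write $\pi\prec\rho$ for weak containment, that is, for the inclusion $\ker\rho\subset\ker\pi$ in the maximal group $C^*$-algebra.
\end{blank}

\begin{blank}
For $Y\in\fp\cap\fq$, let $L_Y=M_YA_Y$ be the Langlands decomposition of $Z_G(Y)$. Let $N_Y=\exp\fn_Y$, where $\fn_Y$ is the sum of the eigenspaces of $\ad Y$ with positive eigenvalue. Put
\[
P_Y=L_YN_Y,\qquad H_Y=(L_Y\cap H)N_Y,\qquad X_Y=M_Y/(M_Y\cap H).
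\]
The groups $M_Y$ and $A_Y$ are $\sigma$-stable, and $M_Y$ is in Harish-Chandra's class. We allow $Y=0$. In that case $P_Y=G$, $H_Y=H$, and $A_Y$ is the split component $A_G$ of the center of~$G$.

Since $L_Y\cap H=(M_Y\cap H)\exp\fa_{Y,\fh}$, induction in stages gives
\begin{equation}\label{eq:stages}
\lambda_{G/H_Y}\simeq\Ind_{P_Y}^G\bigl(\lambda_{X_Y}\otimes L^2(A_Y/\exp\fa_{Y,\fh})\otimes1\bigr).
\end{equation}
\end{blank}

\subsection{Limits of conjugates of \texorpdfstring{$H$}{H}}

\begin{blank}\label{par:type}
Let $\Phi\subset\fs^*$ be the set of differences of two weights of $\fs$ in~$\fg$. It contains the weights themselves. We say that a sequence $(Y_n)$ in $\fs$ is \emph{of type $Y\in\fs$} if, for every $\beta\in\Phi$,
\[
\beta(Y)=0\ \Rightarrow\ \beta(Y_n)=0\text{ for all }n,
\qquad
\beta(Y)>0\ \Rightarrow\ \beta(Y_n)\to+\infty.
\]
An example is $Y_n=nY$.

Every sequence tending to infinity in $\fs$ has a subsequence at bounded distance from a sequence of some type $Y\neq0$. Indeed, pass to a subsequence along which each $\beta\in\Phi$ is bounded or tends to $\pm\infty$. Project it linearly onto the common kernel of the bounded~$\beta$, and take for $Y$ a sufficiently late term of the projected sequence.
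\end{blank}

Closed subgroups $H_n$ of $G$ \emph{converge} to $H_\infty$, in the sense of Chabauty, if every element of $H_\infty$ is the limit of a sequence $g_n\in H_n$, and every cluster point of any sequence $g_n\in H_n$ lies in~$H_\infty$. The limits of symmetric subgroups are known~\cite{CDW}; we include a proof of what we need.

\begin{lemma}\label{lem:limit}
If $(Y_n)$ is of type~$Y$ and $a_n=\exp Y_n$, then the groups $H_n=a_nHa_n^{-1}$ converge to~$H_Y$.
\end{lemma}

\begin{proof}
The operator $\ad Y_n$ is scalar on each eigenspace of $\ad Y$. By~\eqref{eq:centralize}, $L_Y$ centralizes~$a_n$, so $L_Y\cap H\subset H_n$. If $E\in\fg$ has weight $\alpha$ with $\alpha(Y)>0$, then $\sigma E$ has weight $-\alpha$, and
\[
E+e^{-2\alpha(Y_n)}\sigma E=e^{-\alpha(Y_n)}\Ad(a_n)(E+\sigma E)\in\operatorname{Lie}(H_n)
\]
tends to~$E$. Thus $\exp E$ is the limit of a sequence $g_n\in H_n$. Such limits form a group, which therefore contains~$H_Y$.

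Conversely, suppose that $g_n=a_nh_na_n^{-1}\to g$ along a subsequence, with $h_n\in H$. Then $a_n^{-1}h_na_n=\sigma(g_n)$ converges too. Write $\Ad(h_n)$ in blocks $B_n^{\alpha\beta}\colon\fg_\beta\to\fg_\alpha$ between weight spaces. Both sequences
\[
e^{(\alpha-\beta)(Y_n)}B_n^{\alpha\beta}
\qquad\text{and}\qquad
e^{-(\alpha-\beta)(Y_n)}B_n^{\alpha\beta}
\]
are bounded. So $B_n^{\alpha\beta}$ is bounded, and it tends to zero if $\alpha(Y)\ne\beta(Y)$. The map sending an element of $G$ to its adjoint action and its $A_G$-component is proper, and $h_n$ has the same $A_G$-component as~$g_n$. We may thus assume that $h_n\to h\in H$. Then $\Ad(h)$ commutes with $\ad Y$, so $h\in L_Y\cap H$.

Multiplication maps $N_Y\times L_Y\times\theta N_Y$ homeomorphically onto an open subset of~$G$. For large $n$ we can therefore write $h_n=u_nl_nv_n$ in these coordinates, with $l_n\to h$ and $v_n\to e$. Now
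\[
g_n=(a_nu_na_n^{-1})\,l_n\,(a_nv_na_n^{-1}),
\]
and the last factor tends to~$e$ because $a_n$ contracts $\theta N_Y$. The first factor, which lies in~$N_Y$, then tends to $gh^{-1}$. Hence $g\in N_Yh\subset H_Y$.
\end{proof}

In particular $H_Y$ depends only on the signs of the $\beta(Y)$, so there are finitely many groups $H_Y$ with $Y\in\fs$.

\subsection{Convolution operators at infinity}

We use the continuity of Haar measure: if $H_n\to H_\infty$, there are left Haar measures $\mu_n$ on~$H_n$, for $n\le\infty$, such that $\int\varphi\,d\mu_n\to\int\varphi\,d\mu_\infty$ for all $\varphi\in C_c(G)$ \cite[Ch.~VIII, \S5]{Bou}. For $U\subset G$, let $1_U$ denote multiplication by the indicator function of the image of $U$ in the quotient at hand. The first inequality below is a form of Fell's continuity of induction~\cite{Fell64}.

\begin{lemma}\label{lem:norms}
Let $H_n$ be closed unimodular subgroups of $G$ converging to~$H_\infty$, and put $\lambda_n=\lambda_{G/H_n}$. Let $f\in C_c(G)$ and let $U\subset G$ be compact. Then $\lambda_\infty(f)1_U$ is a compact operator, and
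\[
\|\lambda_\infty(f)1_U\|\le\liminf_n\|\lambda_n(f)\|,
\qquad
\limsup_n\|\lambda_n(f)1_U\|\le\|\lambda_\infty(f)\|.
\]
\end{lemma}

\begin{proof}
Invariance of $\mu_n$ under inversion passes to the limit, so $H_\infty$ is unimodular. Give each $G/H_n$ the quotient measure. For $0\le\chi\in C_c(G)$, set
\[
w_n(gH_n)=\int\chi(gh)^2\,d\mu_n(h).
\]
We choose $\chi$ so that $w_\infty\le1$, with equality on~$U$. To do so, start with any $\chi$ that is positive on $U$ and divide it by $\max(w_\infty,\min_Uw_\infty)^{1/2}$. As functions on~$G$, the $w_n$ converge to $w_\infty$ uniformly on compact sets, and $w_n$ vanishes outside $(\supp\chi)H_n$. Hence $\sup w_n\to1$ and $\inf_Uw_n\to1$. For large~$n$, including $n=\infty$,
\[
(\textstyle\inf_Uw_n)^{1/2}\,\|\lambda_n(f)1_U\|\le\|\lambda_n(f)w_n^{1/2}\|\le(\sup w_n)^{1/2}\,\|\lambda_n(f)\|.
\]
Both inequalities will follow if the middle term converges to its value at $n=\infty$.

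Define $R_n\colon L^2(G/H_n)\to L^2(G)$ by $(R_nu)(g)=\chi(g)u(gH_n)$. Then $R_n^*R_n=w_n$, so that, with $F=f^**f$,
\[
\|\lambda_n(f)w_n^{1/2}\|^2=\|\lambda_n(f)R_n^*\|^2=\|R_n\lambda_n(F)R_n^*\|.
\]
The operators $R_n\lambda_n(F)R_n^*$ all act on $L^2(G)$, with the continuous kernels
\[
(x,y)\longmapsto\chi(x)\chi(y)\int F(xhy^{-1})\,d\mu_n(h).
\]
These kernels have a common compact support and converge uniformly to the kernel for $n=\infty$. So the operators are compact and converge in norm, as required. It also follows that $\lambda_\infty(f)R_\infty^*$ is compact, and hence so is $\lambda_\infty(f)1_U=\lambda_\infty(f)R_\infty^*R_\infty1_U$.
\end{proof}

We write $\|\cdot\|_{\ess}$ for the norm modulo compact operators. A maximum over the empty set is zero.

\begin{proposition}\label{prop:ess}
Suppose that $A_G=\{e\}$. Put $d=\dim\fg$ and $C=(3^d\,d!)^{1/2}$. For all $f\in C^*(G)$,
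\[
\|\lambda_X(f)\|_{\ess}\le C\max_{Y\in\fs\smallsetminus\{0\}}\|\lambda_{G/H_Y}(f)\|.
\]
\end{proposition}

\begin{proof}
By continuity we may take $f\in C_c(G)$; let $S=\supp f$. Lemma~\ref{lem:norms}, applied to a constant sequence, shows that $\lambda_X(f)1_U$ is compact for compact~$U$. This settles the case $\fs=0$, in which $X$ is compact. Assume $\fs\ne0$.

Give $\fg$ an inner product for which $\Ad(K)$ is orthogonal and $\ad(\fp)$ is symmetric. List the weights $\alpha_1,\dots,\alpha_d$ of $\fs$ in $\fg$ with multiplicity. Since $A_G$ is trivial, they embed $\fs$ in~$\R^d$, which we equip with the supremum norm. If $g\in K\exp(Y)H$, then $g\sigma(g)^{-1}\in K\exp(2Y)K$, so the singular values of $\Ad(g\sigma(g)^{-1})$ are the numbers $e^{2\alpha_i(Y)}$. The decreasing rearrangement $r(x)$ of $Y\in\R^d$ therefore depends only on $x=gH$. Replacing $x$ by $sx$ multiplies $g\sigma(g)^{-1}$ by $s$ on the left and by $\sigma(s)^{-1}$ on the right. By the min-max formula for singular values, there is $R>0$ such that
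\[
|r(sx)-r(x)|\le R\qquad(s\in S,\ x\in X).
\]

Tile $\R^d$ by a grid of half-open cubes of side~$R$. Let $Q_1,Q_2,\dots$ be their nonempty intersections with~$\fs$, and partition $X$ into Borel sets $X_j\subset K\exp(Q_j)H/H$. If $x\in SX_j$, then $Q_j$ meets the closed ball of radius $R$ around one of the $d!$ permutations of $r(x)$. Such a ball meets at most $3^d$ cubes. So each $x$ lies in at most $C^2$ of the sets~$SX_j$. For $u\in L^2(X)$, the function $\lambda_X(f)1_{X_j}u$ vanishes outside $SX_j$, and the Cauchy--Schwarz inequality gives
\[
\Bigl\|\lambda_X(f)\sum_{j>m}1_{X_j}u\Bigr\|^2
\le C^2\sum_{j>m}\|\lambda_X(f)1_{X_j}u\|^2
\le C^2\sup_{j>m}\|\lambda_X(f)1_{X_j}\|^2\,\|u\|^2.
\]
Each $\lambda_X(f)1_{X_j}$ is compact, so
\[
\|\lambda_X(f)\|_{\ess}\le C\limsup_j\|\lambda_X(f)1_{X_j}\|.
\]

Pass to a subsequence realizing the upper limit. By \S\,\ref{par:type}, after passing to a further subsequence, there is a sequence $(Y_j)$ of some type $Y\ne0$ at bounded distance from the~$Q_j$. With $a_j=\exp Y_j$, we then have $X_j\subset Ua_jH/H$ for a single compact set $U\subset G$. Put $H_j=a_jHa_j^{-1}$, and identify $G/H_j$ with $X$ by $gH_j\mapsto ga_jH$. Lemmas~\ref{lem:limit} and~\ref{lem:norms} yield
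\[
\lim_j\|\lambda_X(f)1_{X_j}\|\le\limsup_j\|\lambda_{G/H_j}(f)1_U\|\le\|\lambda_{G/H_Y}(f)\|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dichotomy}~
\begin{enumerate}[(a)]
\item For every $Y\in\fp\cap\fq$ we have $\lambda_{G/H_Y}\prec\lambda_X$.
\item Suppose that $A_G=\{e\}$ and $\pi\in\supp(\lambda_X)$. Then $\pi$ is in the discrete series of~$X$, or $\pi\prec\lambda_{G/H_Y}$ for some $Y\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Choose $\fs$ containing~$Y$, and apply Lemmas~\ref{lem:limit} and~\ref{lem:norms} with $Y_n=nY$. Each $G/H_n$ is isomorphic to~$X$, so $\|\lambda_{G/H_Y}(f)1_U\|\le\|\lambda_X(f)\|$ for all $f\in C_c(G)$ and all compact~$U$. Now let $U$ exhaust~$G$.

(b) Let $J\subset C^*(G)$ be the intersection of the finitely many ideals $\ker\lambda_{G/H_Y}$ with $Y\in\fs\smallsetminus\{0\}$. If the second alternative fails, then $\pi(J)\ne0$, because $\ker\pi$ is a prime ideal. So $\pi|_J$ is irreducible. It factors through $\lambda_X(J)$, which consists of compact operators by Proposition~\ref{prop:ess}. Every irreducible representation of a $C^*$-algebra of compact operators occurs in the identity representation \cite[Theorem 1.4.4]{Arv}. Thus $\pi|_J$ embeds in $\lambda_X|_J$. Since $J$ is an ideal and $\pi|_J$ is nondegenerate, the embedding intertwines all of $C^*(G)$.
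\end{proof}

\subsection{Parabolic induction and the support}

The next lemma is proved by extending irreducible representations from a subalgebra, as in \cite[Part II, \S3.3]{BHY} and \cite[Proposition 2.5.3]{AHNS}.

\begin{lemma}\label{lem:induced}
The support of $\lambda_{G/H_Y}$ consists of the irreducible constituents of the representations $\Ind_{P_Y}^G(\xi\otimes e^\nu\otimes1)$ with $\xi\in\supp(\lambda_{X_Y})$ and $\nu\in i\fa_{Y,\fq}^*$.
\end{lemma}

\begin{proof}
Write $P=P_Y$, and let $\rho$ be the inducing representation in~\eqref{eq:stages}. The irreducible representations $\zeta\prec\rho$ are exactly the $\xi\otimes e^\nu\otimes1$ of the statement.

By the imprimitivity theorem, $C^*(P)$ is Morita equivalent to $B=C(G/P)\rtimes G$. The resulting correspondence $\zeta\leftrightarrow\widetilde\zeta$ between representations of $P$ and of $B$ preserves irreducibility and inclusions of kernels, in both directions \cite[\S3.3 and Appendix~C]{RW}. As $G/P$ is compact, there is a natural homomorphism $C^*(G)\to B$, and it pulls $\widetilde\zeta$ back to $\Ind_P^G\zeta$. In particular $\zeta\prec\rho$ implies $\Ind_P^G\zeta\prec\Ind_P^G\rho$, which gives one inclusion.

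Conversely, an irreducible $\pi\prec\Ind_P^G\rho$ is a representation of the image of $C^*(G)$ in $\widetilde\rho(B)$. An irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the whole algebra \cite[2.10.2]{Dix}. Here the latter is $\widetilde\zeta$ for some irreducible $\zeta\prec\rho$, and so $\pi\subset\Ind_P^G\zeta$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X=G/H$ be any reductive symmetric space. Then $\supp(\lambda_X)$ consists of the irreducible constituents of the representations $\Ind_{P_Y}^G(\xi\otimes e^\nu\otimes1)$, where $Y\in\fp\cap\fq$, $\xi$ is in the discrete series of~$X_Y$, and $\nu\in i\fa_{Y,\fq}^*$.
\end{theorem}

\begin{proof}
These constituents lie in the support, by Lemma~\ref{lem:induced} and Corollary~\ref{cor:dichotomy}(a). For the converse we use induction on $\dim G$. Let $\pi\in\supp(\lambda_X)$. If $A_G$ is trivial and $\pi$ is in the discrete series, take $Y=0$ and $\xi=\pi$.

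In all other cases $\pi\prec\lambda_{G/H_Y}$ for some $Y$ with $\dim M_Y<\dim G$: take $Y=0$ if $A_G$ is nontrivial, and use Corollary~\ref{cor:dichotomy}(b) otherwise. By Lemma~\ref{lem:induced}, $\pi\subset\Ind_{P_Y}^G(\xi\otimes e^\nu\otimes1)$ with $\xi\in\supp(\lambda_{X_Y})$ and $\nu\in i\fa_{Y,\fq}^*$. The induction hypothesis embeds $\xi$ in a representation $\Ind_{P'}^{M_Y}(\xi'\otimes e^{\nu'}\otimes1)$ of the required form, where $P'=M'A'N'$ is attached to some $Y'\in\fm_Y\cap\fp\cap\fq$. For small $\varepsilon>0$, the group $P_{Y+\varepsilon Y'}$ has Langlands decomposition $M'(A'A_Y)(N'N_Y)$. Induction in stages gives $\pi\subset\Ind_{P_{Y+\varepsilon Y'}}^G(\xi'\otimes e^{\nu'+\nu}\otimes1)$.
\end{proof}

\section{The discrete series of well-tempered symmetric spaces}\label{sec:ds}

From now on $G$ is in \emph{Vogan's class}: it is in Harish-Chandra's class, it is linear, and its Cartan subgroups are abelian. These properties pass to $G^\circ$ and to each~$M_Y$.

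A \emph{Cartan subspace} of $\fq$ is a subspace that is maximal among the abelian subspaces of $\fq$ made of semisimple elements. We assume that $X$ is \emph{well-tempered}, so that one Cartan subspace has abelian centralizer in~$\fg$. Then all of them do, since their complexifications are conjugate \cite[Theorem~1]{KR}.

\subsection{Character data}\label{sec:data}

\begin{blank}
Let $TA$ be a $\theta$-stable Cartan subgroup, with $T\subset K$, $A\subset\exp\fp$ and Lie algebra $\fb=\ft\oplus\fa$. Write $Z_G(\fa)=MA$. Let $\lambda\in i\ft^*$. For a $\ft$-stable subspace $\fe\subset\fg$, let $\rho_\fe$ be half the sum, with multiplicities, of the weights $\alpha$ of $\ft$ in $\fe^\C$ such that $\langle\alpha,\lambda\rangle>0$. Here the pairing comes from the Killing form. For a Levi subgroup $M'A'\supset TA$, we call $\lambda$ \emph{$M'$-regular} if it is orthogonal to no root of $\fb^\C$ in~$\fm'^{\,\C}$.

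A (tempered) \emph{character datum for $G$} is a quadruple $(TA,\Gamma,\lambda,\nu)$ in which $\lambda$ is $M$-regular, $\nu\in i\fa^*$, and $\Gamma$ is a character of $T$ with $d\Gamma=\lambda+\rho_\fm-2\rho_{\fm\cap\fk}$. Take the discrete series representation of $M^\circ$ with Harish-Chandra parameter~$\lambda$. It has a unique extension $\xi_\Gamma$ to $TM^\circ$ in which $T$ acts by $\Gamma$ on the highest weight line of the lowest $(K\cap M^\circ)$-type. The discrete series representation of $M$ attached to $(\Gamma,\lambda)$ is $\Ind_{TM^\circ}^M\xi_\Gamma$, and the \emph{standard representation} is
\begin{equation}\label{eq:standard}
X_G(TA,\Gamma,\lambda,\nu)=\Ind_{TM^\circ AN}^G(\xi_\Gamma\otimes e^\nu\otimes1).
\end{equation}
Its class does not depend on the parabolic subgroup $MAN$. See \cite[\S6.6]{V81} and \cite[\S XII.8]{Knapp}.
\end{blank}

\begin{definition}[{\cite[Definition 5.3.1]{AHNS}}]\label{def:datum}
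We call $(TA,\Gamma,\lambda,\nu)$ a \emph{character datum for $X$} if, with $M'A'=Z_G(\faq)$,
\begin{enumerate}[(1)]
\item the Cartan subgroup $TA$ is stable under $\sigma$ and~$\theta$, and $\ftq\oplus\faq$ is a Cartan subspace of~$\fq$;
\item $\lambda\in i\ftq^*$ is $M'$-regular, and $\nu\in i\faq^*$;
\item $\Gamma$ is a character of~$T$, trivial on $T\cap H$, with $d\Gamma=\lambda+\rho_{\fm'}-2\rho_{\fm'\cap\fk}$.
\end{enumerate}
\end{definition}

Such a quadruple is a character datum for~$G$. Indeed, choose $E\in\fa$ with centralizer $\fm\oplus\fa$. Then $\fm'\oplus\fa'=\fm\oplus\fa\oplus\fe$, where $\fe=[E,\fm']$. The map $\ad E$ is invertible on~$\fe$, commutes with~$\ft$, and exchanges $\fe\cap\fk$ with $\fe\cap\fp$. Hence $\rho_\fe=2\rho_{\fe\cap\fk}$, and the two formulas for $d\Gamma$ agree.

\subsection{The connected case}

\begin{blank}\label{par:compact}
Suppose that $\fq$ has a Cartan subspace $\ftq\subset\fk$. Its centralizer $\fb=\ft\oplus\fa$ is abelian, so it is a Cartan subalgebra, and no root vanishes on~$\ftq$. We have $\faq=0$, $\ft=Z_\fk(\ftq)$ and $\fb=Z_\fg(\ft)$. Let $TA=Z_G(\fb)$. Then $T^\circ$ is a maximal torus of~$K^\circ$, so $T\cap G^\circ=T^\circ$.

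A $G$-regular $\lambda\in i\ftq^*$ defines positive systems for $(\fg^\C,\fb^\C)$ and $(\fk^\C,\ft^\C)$. They are preserved by $\theta$ and sent to their negatives by~$\sigma$. Highest weights will refer to these systems. Put
\[
\mu_\lambda=\lambda+\rho_\fg-2\rho_\fk.
\]
When $\mu_\lambda$ exponentiates to~$T^\circ$, set $\pi_\lambda=X_{G^\circ}(T^\circ A,e^{\mu_\lambda},\lambda,0)$. This is the representation with infinitesimal character $\lambda$ that is cohomologically induced from the Borel subalgebra defined by~$\lambda$. It is irreducible, and it has a unique lowest $K^\circ$-type, of multiplicity one and highest weight~$\mu_\lambda$ \cite[Theorems 8.2 and 11.225, Proposition 10.24]{KV}.

Let $\Lambda$ be the set of those $\lambda$ for which this $K^\circ$-type has a nonzero $(K\cap H^\circ)$-fixed vector. By the Cartan--Helgason theorem for connected compact groups, this condition means that $e^{\mu_\lambda}$ is trivial on $T^\circ\cap H^\circ$; see \cite[Ch.~V, Theorem 4.1]{Hel} and \cite[Theorem 12.3.13]{GW}.
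\end{blank}

For well-tempered spaces, the classical description of the discrete series reads as follows.

\begin{theorem}[{\cite{FJ80,OM84}; see \cite[Theorem 2.9]{V88} and \cite[\S8.3]{S84}}]\label{thm:FJOM}
The space $G^\circ/H^\circ$ has no discrete series unless $\fq$ has a Cartan subspace $\ftq\subset\fk$. If it has one, then the discrete part of $L^2(G^\circ/H^\circ)$ is a direct sum of subspaces $V_\lambda\simeq\pi_\lambda$, indexed by $\Lambda$ modulo the Weyl group of $(\fk,\ftq)$. The $K^\circ$-type of highest weight $\mu_\lambda$ in $V_\lambda$ contains the Flensted-Jensen function~$\psi_\lambda$, and $\psi_\lambda(eH^\circ)\ne0$.
\end{theorem}

\begin{blank}\label{par:two}
We record two consequences. First, $\mu_\lambda+2\rho_\fk=\lambda+\rho_\fg$ lies in the same open chamber as~$\lambda$. So the lowest $K^\circ$-type determines the index of~$V_\lambda$, and the sum is multiplicity-free. In particular the $V_\lambda$ are the only irreducible closed invariant subspaces of $L^2(G^\circ/H^\circ)$.

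Second, let $f_\lambda$ be a highest weight vector of the lowest $K^\circ$-type of~$V_\lambda$. Then
\begin{equation}\label{eq:nonzero}
f_\lambda(eH^\circ)\ne0.
\end{equation}
Indeed, $\sigma$ exchanges positive and negative roots, so $\fk^\C$ is the sum of $(\fk\cap\fh)^\C$ and the positive Borel subalgebra. Hence $\psi_\lambda\in U((\fk\cap\fh)^\C)f_\lambda$. The vector fields coming from $\fh$ vanish at~$eH^\circ$, so $\psi_\lambda(eH^\circ)$ is a multiple of $f_\lambda(eH^\circ)$.
\end{blank}

\subsection{The general case}

In the situation of \S\,\ref{par:compact}, put $Z=Z_K(\fg)$ and $G^+=ZG^\circ$. The subgroup $G^+$ is normal and of finite index in~$G$. Since $Z\subset T$ is abelian, $Z$ is central in~$G^+$.

\begin{lemma}\label{lem:components}~
\begin{enumerate}[(a)]
\item $T=ZT^\circ$.
\item $H\cap G^+=(T\cap H)H^\circ$.
\item Let $(TA,\Gamma,\lambda,0)$ be a character datum for~$X$. Then $\pi_\lambda$ extends to a representation $\pi_\Gamma^+$ of $G^+$ in which $Z$ acts by~$\Gamma$. The representation $X_G(TA,\Gamma,\lambda,0)$ is irreducible and equivalent to $\Ind_{G^+}^G\pi_\Gamma^+$.
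\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a $\theta$-stable system of simple roots for $(\fg^\C,\fb^\C)$. An element $t\in T$ acts on the root spaces of $\alpha$ and $\theta\alpha$ by the same scalar of modulus one. Representatives of the $\theta$-orbits of simple roots have linearly independent restrictions to~$\ft$. So some $t_0\in T^\circ$ acts like $t$ on all simple root spaces, and then $tt_0^{-1}\in Z$.

(b) One inclusion follows from~(a). Let $h\in H\cap G^+$; we are free to multiply $h$ by elements of~$H^\circ$. We may thus assume that $h\in K$. The group $K\cap H^\circ$ acts transitively on the pairs formed by a maximal abelian subspace of $\fk\cap\fq$ and a Weyl chamber for the roots of $\fk^\C$ in it. So we may also assume that $h$ preserves $\ftq$ and such a chamber. Then $h$ preserves $\ft$ and a positive system for $(\fk^\C,\ft^\C)$. Write $h=zk$ with $z\in Z$ and $k\in K^\circ$. Since $\Ad(k)=\Ad(h)$, we get $k\in T^\circ$, and so $h\in T\cap H$.

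(c) By (a) we have $TM^\circ=ZM^\circ$, and $Z\cap G^\circ\subset T^\circ\subset M^\circ$. So if we induce in~\eqref{eq:standard} only as far as~$G^+$, we obtain an extension $\pi_\Gamma^+$ of $\pi_\lambda$ in which $Z$ acts by~$\Gamma$. This proves everything but irreducibility.

By Mackey's criterion, it suffices to show that any $k\in K$ fixing the class of $\pi_\lambda$ lies in~$G^+$. After multiplying $k$ by an element of~$K^\circ$, we may assume that it preserves $\ft$ and the positive roots of~$\fk^\C$. It then fixes $\mu_\lambda$ and~$\rho_\fk$, hence also the regular element $\lambda+\rho_\fg$. But $\Ad(k)$ is an inner automorphism of $\fg^\C$ preserving~$\fb$, so it acts on $\fb$ through the Weyl group. It therefore acts trivially on~$\fb$, and $k\in T\subset G^+$.
\end{proof}

As in \cite[\S3.4]{AHNS}, what controls the component groups is the value of a function at the base point.

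\begin{proposition}\label{prop:ds}
The standard representations attached to the character data for $X$ with $\faq=0$ are irreducible, and they make up the discrete series of~$X$.
\end{proposition}

\begin{proof}
Let $(TA,\Gamma,\lambda,0)$ be such a datum. We are in the situation of \S\,\ref{par:compact}, and $\lambda\in\Lambda$. Irreducibility was proved in Lemma~\ref{lem:components}(c). View $f\in V_\lambda$ as a function on~$G^\circ$, and extend it to $G^+$ by
\[
\widetilde f(zg)=\Gamma(z)^{-1}f(g)\qquad(z\in Z,\ g\in G^\circ).
\]
This is well defined, since $Z\cap G^\circ$ acts on $V_\lambda$ by~$\Gamma$, and $\widetilde f$ is right $H^\circ$-invariant.

Let $h\in T\cap H$, and write $h=zt$ with $z\in Z$ and $t\in T^\circ$. Then $t$ normalizes~$H^\circ$, so right translation by $t$ is a unitary operator on $L^2(G^\circ/H^\circ)$ commuting with~$G^\circ$. By multiplicity one, it acts on $V_\lambda$ by a scalar. That scalar is $\Gamma(t)^{-1}$, by~\eqref{eq:nonzero} and the identity $f_\lambda(t)=\Gamma(t)^{-1}f_\lambda(e)$. Hence
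\[
\widetilde f(gh)=\Gamma(z)^{-1}\Gamma(t)^{-1}\widetilde f(g)=\widetilde f(g)\qquad(g\in G^+).
\]
By Lemma~\ref{lem:components}(b), $\widetilde f$ is a function on the open subset $G^+/(H\cap G^+)$ of~$X$. Extending it by zero, we obtain a $G^+$-embedding of $\pi_\Gamma^+$ in $L^2(X)$. By Frobenius reciprocity and Lemma~\ref{lem:components}(c), $X_G(TA,\Gamma,\lambda,0)$ embeds in $L^2(X)$.

Conversely, let $V\subset L^2(X)$ be an irreducible closed $G$-invariant subspace. The natural map $G^\circ/H^\circ\to X$ is a finite covering of an open subset, so pullback is a bounded $G^\circ$-map $p\colon V\to L^2(G^\circ/H^\circ)$. It is nonzero because $G$ is transitive on~$X$. Now $V$ is a finite sum of irreducible representations of~$G^+$; choose a summand $W$ with $p(W)\ne0$. The group $Z$ acts on $W$ by a character, so $W$ is irreducible under~$G^\circ$, and $p|_W$ is a multiple of an isometry. By Theorem~\ref{thm:FJOM} and \S\,\ref{par:two}, there is a Cartan subspace $\ftq\subset\fk$, and $p(W)=V_\lambda$ for some $\lambda\in\Lambda$.

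Let $v\in W$ satisfy $p(v)=f_\lambda$. It is a smooth vector, hence a smooth function on~$X$. By Lemma~\ref{lem:components}(a), $T$ acts on $v$ by a character~$\Gamma$, and $d\Gamma=\mu_\lambda$. Since $v(eH)\ne0$ by~\eqref{eq:nonzero}, this character is trivial on $T\cap H$. Thus $(TA,\Gamma,\lambda,0)$ is a character datum for~$X$, and $W\simeq\pi_\Gamma^+$. Frobenius reciprocity and Lemma~\ref{lem:components}(c) give $V\simeq X_G(TA,\Gamma,\lambda,0)$.
\end{proof}

\section{The Plancherel support of well-tempered symmetric spaces}\label{sec:main}

It remains to match parameters. Here we proceed as in \cite[\S\S5.3--5.4]{AHNS}.

\subsection{The support in terms of character data}

\begin{theorem}\label{thm:main}
Suppose that $G$ is in Vogan's class and that $X=G/H$ is well-tempered. Then $\supp(\lambda_X)$ is the set of irreducible constituents of the standard representations $X_G(TA,\Gamma,\lambda,\nu)$, where $(TA,\Gamma,\lambda,\nu)$ runs over the character data for~$X$.
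\end{theorem}

\begin{proof}
Let $Y\in\fp\cap\fq$. Since $Y\in\fa_{Y,\fq}$, we have $Z_G(\fa_{Y,\fq})=L_Y$. Any abelian subspace of $\fq$ containing $\fa_{Y,\fq}$ therefore lies in $(\fm_Y\cap\fq)\oplus\fa_{Y,\fq}$. So a subspace $\fc\subset\fm_Y\cap\fq$ is a Cartan subspace for $X_Y$ exactly when $\fc\oplus\fa_{Y,\fq}$ is one for~$X$. As $Z_{\fm_Y}(\fc)\subset Z_\fg(\fc\oplus\fa_{Y,\fq})$, the space $X_Y$ is well-tempered.

By Theorem~\ref{thm:general}, and Proposition~\ref{prop:ds} applied to the spaces~$X_Y$, the support consists of the irreducible constituents of the representations
\begin{equation}\label{eq:final}
\Ind_{P_Y}^G\bigl(X_{M_Y}(TA_1,\Gamma,\lambda,0)\otimes e^\nu\otimes1\bigr),
\end{equation}
where $Y\in\fp\cap\fq$, $\nu\in i\fa_{Y,\fq}^*$, and $(TA_1,\Gamma,\lambda,0)$ is a character datum for $X_Y$ with $\fa_1\subset\fh$.

Given such data, put $A=A_1A_Y$. Then $TA$ is a Cartan subgroup of $G$ stable under $\sigma$ and~$\theta$, and $\faq=\fa_{Y,\fq}$. The group $M'$ of Definition~\ref{def:datum} is $M_Y$ both for $TA\subset G$ and for $TA_1\subset M_Y$. Hence $(TA,\Gamma,\lambda,\nu)$ is a character datum for~$X$. By~\eqref{eq:standard} and induction in stages, its standard representation is~\eqref{eq:final}.

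Every character datum for $X$ arises in this way. Indeed, choose $Y\in\faq$ at which the distinct weights of $\faq$ in $\fg$ take distinct values. Then $L_Y=Z_G(\faq)$ by~\eqref{eq:centralize}, and $\faq\subset\fa_Y\subset\fa$. So $\fa_{Y,\fq}=\faq$, and $A=A_1A_Y$ with $\fa_1=\fa\cap\fm_Y\subset\fh$. By the first paragraph, $(TA_1,\Gamma,\lambda,0)$ is a character datum for~$X_Y$.
\end{proof}

\subsection{The shape of the support}

\begin{blank}
Dropping $\nu$ from a character datum leaves a \emph{discrete datum} $(TA,\Gamma,\lambda)$. Let $W(\lambda)$ and $W(\Gamma,\lambda)$ be the stabilizers of $\lambda$ and of $(\Gamma,\lambda)$ in $N_K(\fb)/T$. The universal Hausdorff quotient of the tempered dual of $G$ is the disjoint union of the spaces $i\fa^*/W(\Gamma,\lambda)$, taken over the $K$-conjugacy classes of discrete data for~$G$. The constituents of $X_G(TA,\Gamma,\lambda,\nu)$ map to the orbit of~$\nu$. See \cite[\S6.6]{V81} and \cite{CHST,CHS}.

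Let $\mathcal C_X$ be the set of those classes which contain a discrete datum for~$X$. For $c\in\mathcal C_X$, fix such a datum $D_0=(TA,\Gamma,\lambda)$ in~$c$. Consider all discrete data $D$ for $X$ and all $k\in K$ with $kD=D_0$. Let $\Sigma_X(c)\subset i\fa^*/W(\Gamma,\lambda)$ be the union of the images of the subspaces $k(i\fa_{D,\fq}^*)$, where $\fa_D$ is the split part of the Cartan subalgebra of~$D$.
\end{blank}

\begin{corollary}[{\cite[Theorems 1.4.3 and 5.4.6]{AHNS}}]
The image of $\supp(\lambda_X)$ in the Hausdorff quotient is $\bigsqcup_{c\in\mathcal C_X}\Sigma_X(c)$. Each $\Sigma_X(c)$ is the image of a finite union of $W(\lambda)$-translates of~$i\faq^*$. These sets are the connected components of the image of $\supp(\lambda_X)$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}, and the third follows from the second. So let $kD=D_0$ as above.

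Let $\fg^\lambda\supset\fb$ be the $\theta$-stable reductive subalgebra whose roots are those orthogonal to~$\lambda$. By Definition~\ref{def:datum}(2), there are $E\in\faq$ and $E'\in\Ad(k)\fa_{D,\fq}$ at which none of these roots vanishes. In particular $Z_{\fg^\lambda}(\fa)=\fb$, so $\fa$ is maximal abelian in $\fg^\lambda\cap\fp$. Hence some $n\in\exp(\fg^\lambda\cap\fk)$ normalizes $\fa$ and moves $E'$ into the Weyl chamber of $(\fg^\lambda,\fa)$ containing~$E$. It normalizes $\fb$ and represents an element $w\in W(\lambda)$.

The involutions $\sigma$ and $\sigma'=\Ad(nk)\,\sigma\Ad(nk)^{-1}$ preserve $\fb$ and negate~$\lambda$. They negate $E$ and $wE'$ respectively. So each of them sends the positive system
\[
\{\alpha:\langle\alpha,\lambda\rangle>0\}\cup\{\alpha:\langle\alpha,\lambda\rangle=0,\ \alpha(E)>0\}
\]
to its negative. Their product $\Ad(nk\,\sigma(nk)^{-1})$ is an inner automorphism of $\fg^\C$ preserving this system, and is thus trivial on~$\fb$. Therefore $\sigma'=\sigma$ on~$\fb$, and $k(i\fa_{D,\fq}^*)=w^{-1}(i\faq^*)$.
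\end{proof}

\end{document}
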